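\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{span}

\title{Almost All Polytopes with Few Vertices\\ Are Highly Neighborly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gale suggested in 1956 that a high-dimensional polytope with few vertices should typically be neighborly. We prove this when all combinatorial types of $d$-polytopes with $d+\beta$ vertices, $\beta\ge4$, are equally likely.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For fixed $\beta$ and $2\le k\le d/2$, the proportion of types that are not $k$-neighborly is $(\Theta(k/d))^{(\beta-2)d}$. Almost all types are therefore $\Omega(d)$-neighborly.
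\item This proportion remains exponentially small when $\beta$ grows like a small power of $d$. For labeled types, it suffices that $k\beta^3\log d$ be at most a small multiple of $d$.
\end{enumerate}
Both results hold for general polytopes and for simplicial ones. The proof of (b) for labeled types does not need to know how many types there are. It shows that a type with a small non-face has exponentially many extensions by a few vertices, while an entropy inequality limits the growth of the total number of types.

\paragraph{keywords} neighborly polytope; combinatorial type; Gale transform; hyperplane arrangement; sign pattern; entropy.
\end{abstract}

\section{Introduction}

A convex polytope is \emph{$k$-neighborly} if every set of at most $k$ of its vertices is the vertex set of a proper face. In dimension three, only the tetrahedron is $2$-neighborly. Gale~\cite{Gale} constructed $k$-neighborly polytopes with any number of vertices in dimension $2k$, and suggested that neighborliness should become the rule when the dimension is large and there are few vertices.

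This can be read in two ways. One may draw the vertices at random, and then Gale's prediction is known to hold in great generality~\cite{VS,DT,Leroux}. One may also count \emph{combinatorial types} (see~\cite[\S7.4]{Gr}):
\begin{quote}
For fixed $k$ and $\beta$, does the proportion of $k$-neighborly types among all types of $d$-polytopes with $d+\beta$ vertices tend to $1$ as $d\to\infty$?
\end{quote}
For $\beta\le3$ the types are classified~\cite[Ch.~6]{Gr}, so the question can be studied by explicit enumeration. From $\beta=4$ on, Mn\"ev's universality theorem~\cite{Mnev} applies and no classification is available. We answer the question affirmatively for every $\beta\ge4$. To our knowledge, it was open for each such $\beta$, already for $k=2$.

\subsection{Main results}

There are four natural \emph{models}: we count either all polytopes or the simplicial ones, and the vertices are either labeled by $[n]=\{1,\dots,n\}$ or unlabeled. In any model, let $p_k(d,\beta)$ be the proportion of types of $d$-polytopes with $n=d+\beta$ vertices that are \emph{not} $k$-neighborly. Throughout, $\beta\ge4$, $d\ge2$ and $k\ge1$.

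\begin{theorem}\label{t:fixed}
For every $\beta$ there are $c_\beta,C_\beta>0$ such that in all four models, for $d$ large enough and $2\le k\le d/2$,
\[
\left(c_\beta\frac kd\right)^{(\beta-2)d}\le p_k(d,\beta)\le\left(C_\beta\frac kd\right)^{(\beta-2)d}.
\]
In particular, almost all types are $\lfloor d/(2C_\beta)\rfloor$-neighborly.
\end{theorem}

A different argument allows $\beta$ to grow with the dimension.

\begin{theorem}\label{t:lab}
There is an absolute constant $c>0$ such that in both labeled models, $p_k(d,\beta)\le2^{-d}$ whenever $k\beta^3\log d\le cd$.
\end{theorem}

Without labels we have to control symmetries, and our range is smaller.

\begin{theorem}\label{t:unlab}
There is an absolute constant $d_0$ such that in both unlabeled models, $p_k(d,\beta)\le2^{-d}$ whenever $d\ge d_0$ and $k\beta^3\le d^{1/100}$.
\end{theorem}

\subsection{Approach}

We work with Gale transforms. A polytope fails to be $k$-neighborly exactly when some open halfspace contains at most $k$ of its Gale vectors.

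If we let one coordinate of every Gale vector vary, the possible types are governed by the faces of a hyperplane arrangement, and every face lies in exponentially many chains of faces. When the polytope is not $k$-neighborly, a few shifted copies of the exceptional vectors suffice to record a whole chain in the type of a larger configuration. If such polytopes were common, the number of types would grow too quickly with $n$. This gives Theorem~\ref{t:lab} and, with a classical argument on permutation groups, Theorem~\ref{t:unlab}.

For Theorem~\ref{t:fixed} we observe that the type is determined by those determinants that involve an exceptional vector. We bound the number of their sign patterns and give a matching construction.

\subsection{Related work}

\paragraph{Random polytopes.}
Vershik and Sporyshev~\cite{VS} and Donoho and Tanner~\cite{DT} studied the neighborliness of random projections of simplices. Leroux~\cite{Leroux} treated independent samples from any distribution that vanishes on hyperplanes; for instance, at most $5d/4$ such points span a $\lfloor d/20\rfloor$-neighborly polytope with high probability. These distributions are not uniform on types, so they do not bound $p_k(d,\beta)$.

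\paragraph{Counting types.}
Polytopes with $d+3$ vertices were counted by Perles in the simplicial case~\cite[\S6.3]{Gr} and by Fusy in general~\cite{Fusy}; for the $\lfloor d/2\rfloor$-neighborly ones see~\cite{AM,McM}. Goodman and Pollack~\cite{GP} and Alon~\cite{Alon} bounded the number of types from above through sign patterns of polynomials, and our upper bounds use their method. Shemer~\cite{Shemer}, Padrol~\cite{Padrol}, and Padrol, Philippe and Santos~\cite{PPS} constructed many highly neighborly polytopes. Their counts are too far from the upper bounds to give proportions.

\paragraph{Techniques.}
Splitting a point into nearby copies is also used in~\cite{PPS}, to produce regular triangulations. Section~\ref{s:many} adapts to Gale transforms the point-by-point construction of order types from~\cite{GP,Alon}, and counts cells through vertices as in~\cite[App.~A]{ACGG}. Lemma~\ref{l:slow} rests on the standard projection argument for hereditary classes~\cite{BT}, and Lemma~\ref{l:group} on an argument of Bochert.

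\subsection{Open problems}

Apart from the simplex, no $d$-polytope is more than $d/2$-neighborly. Our bounds do not locate the typical value, nor do they reach linearly many vertices beyond $d$.

\begin{question}
For fixed $\beta$, are almost all types $(\frac12-o(1))d$-neighborly?
\end{question}

\begin{question}
Is there $\alpha>0$ such that $p_2(d,\lfloor\alpha d\rfloor)\to0$?
\end{question}

\subsection{Paper organization}

Section~\ref{s:back} collects background. Sections~\ref{s:ext} and~\ref{s:lab} prove Theorem~\ref{t:lab}. Section~\ref{s:many} constructs many types; it is used in Section~\ref{s:unlab} for Theorem~\ref{t:unlab} and in Section~\ref{s:fixed} for Theorem~\ref{t:fixed}. For Theorem~\ref{t:fixed} alone, Sections~\ref{s:back}, \ref{s:many} and~\ref{s:fixed} suffice.

\section{Background}\label{s:back}

We write $n=d+\beta$, $r=\beta-1$ and $m=\beta-2$, so that $r\ge3$ and $m\ge2$.

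\subsection{Gale duality}

A \emph{configuration} is a finite sequence $V=(v_i)$ of vectors in $\RR^r$, and $V_J$ is its subsequence indexed by $J$. It is \emph{generic} if any $r$ or fewer of its vectors are linearly independent. Its \emph{pattern} is
\[
\Pi(V)=\{J : 0\in\conv V_J\}.
\]
The minimal members of $\Pi(V)$ are the \emph{positive circuits}. A positive circuit has at most $\beta$ elements. Up to scaling it carries a unique linear dependency, which has positive coefficients. Every nonnegative dependency is a sum of such dependencies.

We use the following facts~\cite[\S5.4]{Gr}. Halfspaces always have $0$ on their boundary.
\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item A labeled $d$-polytope with $n$ vertices has a \emph{Gale transform} $V$, consisting of $n$ vectors in $\RR^r$ with at least two in every open halfspace. A set $F\subsetneq[n]$ is the vertex set of a face if and only if $V_{[n]\setminus F}$ has a dependency with all coefficients positive. So the labeled type and $\Pi(V)$ determine each other.
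\item Any $n$ vectors in $\RR^r$ with at least two in every open halfspace form, after positive rescaling, the Gale transform of such a polytope.
\item A type is simplicial if and only if it has a realization with a generic Gale transform.
\end{enumerate}

Call $V$ \emph{$k$-shallow} if some nonzero linear form $h$ is negative on at most $k$ of its vectors.

\begin{lemma}\label{l:shallow}
For $k<n$, a polytope is $k$-neighborly if and only if its Gale transform is not $k$-shallow.
\end{lemma}

\begin{proof}
By (G1) and separation, $K$ is not a face if and only if some $h$ is nonnegative, but not identically zero, on $V_{[n]\setminus K}$. Thus a non-face of size at most $k$ makes $V$ $k$-shallow. Conversely, every $h\neq0$ is positive somewhere on $V$, so $\{i:h(v_i)<0\}$ is a non-face.
\end{proof}

\subsection{Counting patterns}

Let $t(N)$ be the number of patterns of configurations of $N$ vectors in $\RR^r$, and $a_k(N)$ the number of patterns of $k$-shallow ones. In the simplicial models, both quantities count generic configurations only; we call this the \emph{generic case}. Appending a vector shows that $t$ is nondecreasing.

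\begin{theorem}[Warren; Pollack and Roy; see {\cite[Thm.~6.2.1]{Mat}}]\label{t:warren}
Let $M\ge\nu\ge2$. Any $M$ real polynomials of degree at most $\Delta$ in $\nu$ variables have at most $(50\Delta M/\nu)^\nu$ sign patterns in $\{-,0,+\}^M$.
\end{theorem}

By Cramer's rule, the signs of all minors of an $r\times N$ matrix determine the pattern of its columns. There are at most $\binom{N+r}r\le(2N)^r$ minors when $N\ge r$, so
\begin{equation}\label{e:crude}
t(N)\le(2N)^{r^2N}\qquad\text{for }N\ge\max\{50,r\}.
\end{equation}

\section{Shallow configurations have many extensions}\label{s:ext}

This section proves the following inequality, in the general and in the generic case.

\begin{proposition}\label{p:ext}
For all integers $k,L\ge1$ we have $(L+1)^d\,a_k(n)\le3^n\,t(n+20Lk)$.
\end{proposition}

\subsection{Preparation: clearing the hyperplane}

For each pattern counted by $a_k(n)$, fix a $k$-shallow configuration $V$ with this pattern and a form $h$ as in the definition. In the generic case the vectors in $\ker h$ are independent, so we tilt $h$ slightly to make it positive on them. Let $\sigma\in\{-,0,+\}^n$ list the signs of the $h(v_i)$.

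\begin{lemma}\label{l:clear}
There is a configuration $U$ of between $n$ and $n+k+2$ vectors, generic in the generic case, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $U$ has a dependency with all coefficients positive;
\item $h$ vanishes on no vector of $U$, and $K=\{i:h(u_i)<0\}$ has at most $2k+1$ elements;
\item $\sigma$ determines $K$ and the index set of $U$, and the pair $(\sigma,\Pi(U))$ determines $\Pi(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_0=\{i:h(v_i)<0\}$ and $Z=\{i:h(v_i)=0\}$. Choose $g$ with $h(g)=1$ and put $u_0=-g$. In the generic case we take $g$ generic and $u_i=v_i$ for $i\in[n]$.

In the general case, for small $\delta>0$ and much smaller $\eta>0$, we put
\[
u_i=v_i+\eta g\quad(i\in[n]\setminus K_0),\qquad u_a=v_a,\quad u_{a'}=v_a-\delta g\quad(a\in K_0),
\]
where the $a'$ are new indices. We claim that $J\in\Pi(V)$ if and only if
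\begin{equation}\label{e:decode}
(J\cap Z)\cup\{0\}\in\Pi(U)\quad\text{or}\quad J\cup\{a':a\in J\cap K_0\}\in\Pi(U).
\end{equation}
Let $\lambda\ne0$ be a nonnegative dependency of $V_J$. Then $\sum\lambda_iu_i=\eta\Lambda g$, where $\Lambda=\sum_{i\notin K_0}\lambda_i$. If $\lambda$ vanishes on $K_0$, it is supported in $Z$, and a multiple of $u_0$ cancels this sum. If $\lambda_a>0$ for some $a\in K_0$, we cancel it by moving weight $\eta\Lambda/\delta$ from $a$ to $a'$.

Conversely, suppose $\sum_{i\in J\cap Z}\lambda_iu_i+\mu u_0=0$ with nonnegative coefficients, not all zero. Applying $h$ gives $\mu=\eta\sum\lambda_i$, so $\lambda\neq0$ and $\sum\lambda_iv_i=0$. The second condition in~\eqref{e:decode} also implies $J\in\Pi(V)$, because a convex hull that misses $0$ still misses it after a small perturbation. This proves the claim.

In both cases, we finally append the negative of a generic positive combination of all vectors so far. We give $u_0$ a large coefficient, so that $h$ is positive on the new vector.
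\end{proof}

\subsection{Chains of faces}

Choose $y\ne0$ in $\ker h$. In the generic case choose it so that $U$ together with $y$ is generic, which is possible by (ii). Write $u_i=\bar u_i+z_iy$, with $\bar u_i$ in a fixed complement of $\RR y$. For every positive circuit $C$ of $\bar U=(\bar u_i)$, with positive dependency $\lambda^C$, define
\[
\ell_C(x)=\sum_{i\in C}\lambda^C_ix_i\qquad\text{and}\qquad\kappa_C=\sum_{i\in C\cap K}\lambda^C_i .
\]
Since $h(\bar u_i)=h(u_i)>0$ outside $K$, every such $C$ meets $K$. Hence $\kappa_C>0$.

Consider the arrangement of the hyperplanes $\ell_C=0$, and let $F$ be its relatively open face containing $z=(z_i)$. The signs of the $\ell_C$ on $F$ determine $\Pi(U)$. Indeed, $J\in\Pi(U)$ if and only if $J$ contains positive circuits $C,C'$ of $\bar U$, possibly equal, with $\ell_C(z)\le0\le\ell_{C'}(z)$.

We order faces by inclusion of their closures. By a \emph{chain} we mean a sequence of faces $G_1\le\dots\le G_{2L+1}$, repetitions allowed, with $G_{L+1}=F$.

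\begin{lemma}\label{l:chains}
There are at least $(L+1)^d$ chains.
\end{lemma}

\begin{proof}
By (i), the $\lambda^C$ span all dependencies of $\bar U$. The arrangement therefore has rank $D\ge n-(r-1)\ge d$. Fix a full-dimensional face $T\ge F$. The faces below $T$ form the face lattice of a $(D-1)$-polytope. The interval below $F$ and the interval from $F$ to $T$ are again face lattices of polytopes, and their ranks add up to $D$.

A face lattice of rank $\rho$ has at least $\binom\rho i$ elements of rank $i$, the minimum being attained by the simplex. By induction on $L$, choosing the last term first, it has at least $\sum_i\binom\rho iL^i=(L+1)^\rho$ weakly increasing sequences of length $L$. We apply this to both intervals.
\end{proof}

\subsection{Recording a chain}

\begin{proof}[Proof of Proposition~\ref{p:ext}]
Given a chain, pick points $z^{(j)}\in G_j$ and put, for small $\eps>0$,
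\[
z^*=\sum_{j=1}^{2L+1}\eps^{2j}z^{(j)}\qquad\text{and}\qquad\tau_j=\eps^{2j+1}\quad(1\le j\le2L+1).
\]
If $\ell_C$ vanishes on $G_j$, then $\ell_C(z^*)=O(\eps^{2j+2})$. Otherwise $\ell_C(z^*)$ has the sign that $\ell_C$ has on $G_j$, and absolute value $\Omega(\eps^{2j})$. So the two numbers
\begin{equation}\label{e:two}
\ell_C(z^*)-\tau_j\kappa_C\qquad\text{and}\qquad\ell_C(z^*)+\tau_j\kappa_C
\end{equation}
are nonzero. They have opposite signs in the first case, and both have the sign of $\ell_C$ on $G_j$ in the second.

Let $W$ consist of $y$, $-y$, the vectors $\bar u_i+z_i^*y$ for $i\notin K$, and the vectors $\bar u_a+(z_a^*+\tau)y$ for $a\in K$ and $\tau\in\{\pm\tau_1,\dots,\pm\tau_{2L+1}\}$. We label these by a rule that depends only on $\sigma$. Their number is at most
\[
n+k+4+(4L+1)(2k+1)\le n+20Lk,
\]
and we pad $W$ to this length. For a set $J$ of indices of $U$, let $W_J^\tau$ be the corresponding vectors of $W$, taking the copy with shift $\tau$ for each index in $K$. Projecting along $y$ shows:
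\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $J\in\Pi(\bar U)$ if and only if $0\in\conv(W_J^\tau\cup\{y\})$ or $0\in\conv(W_J^\tau\cup\{-y\})$;
\item for a positive circuit $C$ of $\bar U$, we have $0\in\conv(W_C^\tau\cup\{y\})$ if and only if $\ell_C(z^*)+\tau\kappa_C<0$.
\end{enumerate}
From $(\sigma,\Pi(W))$ we thus read the positive circuits of $\bar U$, the signs in~\eqref{e:two}, and so the sign of every $\ell_C$ on every $G_j$. The signs on $G_{L+1}=F$ give $\Pi(U)$, and then Lemma~\ref{l:clear} gives $\Pi(V)$. This identifies $V$ and its arrangement, and the signs identify the chain. The map
\[
(\Pi(V),\text{chain})\longmapsto(\sigma,\Pi(W))
\]
is therefore injective. With Lemma~\ref{l:chains}, this settles the general case.

In the generic case all positive circuits of $\bar U$ have $r$ elements, so we need the tests (a) and (b) only for $|J|=r$. Whenever one of these convex hulls contains $0$, its $r+1$ vectors span $\RR^r$ and have a dependency with all coefficients positive, because the numbers~\eqref{e:two} are nonzero. Hence every outcome is stable under small perturbations, and we may replace $W$ by a nearby generic configuration.
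\end{proof}

\section{Analysis of labeled types}\label{s:lab}

It remains to show that a few more vectors cannot increase $t$ by much.

\begin{lemma}\label{l:slow}
If $n\ge50$ and $0\le j\le n$, then $t(n+j)\le(4n)^{\beta^3j}\,t(n)$.
\end{lemma}

\begin{proof}
Shearer's inequality~\cite{CGFS} states the following. If $X\subseteq\{0,1\}^E$ and each element of $E$ lies in at least $b$ of the sets $E_1,\dots,E_s\subseteq E$, then $|X|^b$ is at most the product of the sizes of the projections of $X$ to the $E_i$.

Let $N=n+j$. A pattern on $[N]$ is determined by its members of size at most $\beta$, so we regard it as a vector indexed by such sets. Each such set is contained in a fraction at least $1-\beta j/N$ of the $n$-subsets of $[N]$. On each $n$-subset there are at most $t(n)$ restrictions. Thus $t(N)^{1-\beta j/N}\le t(n)$, and~\eqref{e:crude} gives $t(N)\le(2N)^{r^2\beta j}\,t(n)$.
\end{proof}

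Together with Proposition~\ref{p:ext}, this yields
\begin{equation}\label{e:main}
\frac{a_k(n)}{t(n)}\le\frac{3^n\,(4n)^{20Lk\beta^3}}{(L+1)^d}\qquad\text{for }n\ge\max\{50,20Lk\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:lab}]
Take $L=7$. If $c$ is small enough, then $d$ is large, \eqref{e:main} applies, and $3^\beta(4n)^{140k\beta^3}\le2^{d/4}$. Hence
\[
a_k(n)/t(n)\le(3/8)^d\,2^{d/4}\le2^{-d-1}.
\]
By Lemma~\ref{l:shallow}, at most $a_k(n)$ labeled types are not $k$-neighborly. A configuration that is not $k$-shallow satisfies (G2), so there are at least $t(n)-a_k(n)\ge t(n)/2$ labeled types in total.
\end{proof}

\section{Constructing many types}\label{s:many}

\subsection{Inserting vectors in grids}

A \emph{plan} is a sequence $u_1,\dots,u_N$ of nonzero vectors in $\RR^r$, repetitions allowed. A \emph{grid} at $j$ is an $m\times m$ array of nonempty sets $A_{l,i}\subseteq[j-1]$ with the following properties.
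\begin{itemize}[itemsep=0pt]
\item The plan takes a single value $c_{l,i}$ on $A_{l,i}$.
\item For each row $l$, the $r$ vectors $u_j,c_{l,1},\dots,c_{l,m}$ form a positive circuit. The hyperplanes $H_l$ spanned by these circuits satisfy $H_1\cap\dots\cap H_m=\RR u_j$.
\item The sets are pairwise disjoint, except that those of the first column may meet each other.
\end{itemize}
The \emph{weight} of $j$ is $w_j=\prod_{l,i}|A_{l,i}|$ if a grid at $j$ is specified, and $w_j=1$ otherwise.

\begin{lemma}\label{l:insert}
In every neighborhood of a plan, the generic configurations have at least $\prod_jw_j$ distinct patterns.
\end{lemma}

\begin{proof}
We will choose each $v_j$ in a small open ball $B_j$ around $u_j$. Suppose $j$ has a grid. For $S\in A_{l,1}\times\dots\times A_{l,m}$, the hyperplane $H(S)=\lin V_S$ is close to $H_l$. Some index $p$ from another row has $u_p\notin H_l$. If the balls are small, then $V_S$ and $v_p$ form a basis in which every $x\in B_j$ has negative coordinates on $V_S$. So for $x\in B_j\setminus H(S)$,
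\begin{equation}\label{e:side}
0\in\conv(V_S\cup\{v_p,x\})\iff H(S)\text{ separates }x\text{ from }v_p.
\end{equation}
Let $E_j=u_j+u_j^\perp$. For each of the $w_j$ choices $T=(S_1,\dots,S_m)$ of one tuple per row, the hyperplanes $H(S_l)$ meet $E_j$ in a single common point $x(T)$, close to $u_j$. Choosing the radii in the order $j=N,\dots,1$, we ensure that always $x(T)\in B_j$.

For $T\ne T'$, the rational identity $x(T)=x(T')$ fails for some $v_1,\dots,v_{j-1}$. To see this, let $S_l\ne S_l'$ and recall that $x(T)$ has a nonzero coordinate on every vector of $V_{S_l}$. If the tuples differ only in the first column, then generically $H(S_l)\cap H(S_l')$ is spanned by their common vectors, so it misses $x(T)$. Otherwise $S_l$ uses a vector that does not occur in $T'$. If $x(T)=x(T')$, moving this vector off $H(S_l)$ moves that hyperplane off $x(T')$.

Now choose $v_1,v_2,\dots$ in turn, with coordinates algebraically independent over the field generated by those of the plan. At step $j$ the points $x(T)$ are then distinct vertices of the arrangement of the $H(S)$ in $E_j$. For a generic linear function, each vertex is the unique lowest point of some closed cell. So at least $w_j$ open cells of the arrangement meet $B_j$, and we may put $v_j$ in any of them. By~\eqref{e:side}, applied at the first step where they differ, different sequences of choices give different patterns.
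\end{proof}

\subsection{Two plans}

Identify $\RR^r$ with $\{x\in\RR^\beta:\sum x_i=0\}$. The \emph{root plan} runs periodically through the $R=\beta(\beta-1)$ vectors $\mathbf e_a-\mathbf e_b$, $a\ne b$, starting with $q_1=\mathbf e_1-\mathbf e_2$ and $q_2=\mathbf e_1-\mathbf e_3$.

\begin{corollary}\label{c:roots}
The root plan of length $N$ has grids with $\prod_jw_j\ge(N/(6\beta^3))^{m^2N}$. For $n\ge2R$, there are at least $(n/(6\beta^3))^{m^2n}$ labeled types of simplicial $d$-polytopes with $n$ vertices.
\end{corollary}

\begin{proof}
View $u_j=\mathbf e_a-\mathbf e_b$ as an arc of the complete digraph on $[\beta]$. For each of the $m$ nodes $c\notin\{a,b\}$, extend it to a directed cycle through all nodes but $c$. This cycle is a positive circuit spanning $\{x_c=0\}$, and these $m$ hyperplanes meet in $\RR u_j$. Each arc lies on at most $m$ of the cycles, and $Rm\le\beta^3$. So for $j>\beta^3$ we can choose disjoint sets $A_{l,i}$ of size $\lfloor(j-1)/\beta^3\rfloor$. Then $w_j\ge(j/(2\beta^3))^{m^2}$ for every $j$, and $N!\ge(N/3)^N$ gives the first claim.

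For $n\ge2R$, every configuration near the plan contains two disjoint positively spanning sets. The second claim follows from Lemma~\ref{l:insert} and (G1)--(G3).
\end{proof}

\begin{proposition}\label{p:low}
For fixed $\beta$, large $d$ and $2\le k\le d/2$, at least $(kn^{m-1})^{mn}e^{-O(n)}$ labeled types of simplicial $d$-polytopes with $n$ vertices are not $k$-neighborly.
\end{proposition}

\begin{proof}
Put $w=(kn^{m-1})^m$. Start with the root plan of length $k$. Since $(n/k)^k\le e^n$, its weights multiply to at least $w^ke^{-O(n)}$. Each of $q_1,q_2$ occurs in it at least $k/(2R)$ times.

Fix a linear form $h$ that is negative on $q_1$ and $q_2$. All further vectors will have $h>0$, so all nearby configurations are $k$-shallow. First append two bases whose open positive cones contain $-q_1$ and $-q_2$, respectively. Then all nearby configurations satisfy (G2). There remain $s=n-k-2r\ge n/3$ entries to specify.

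Call $u$ \emph{admissible} if $h(u)>0$ and $u\notin\lin(q_1,q_2)$. Given such a $u$, take hyperplanes $H_1,\dots,H_{m-1}$ with intersection $\lin(u,q_1)$, and a hyperplane $H_m$ containing $u$ and $q_2$ but not $q_1$. Fix $l$, and let $q=q_1$ if $l<m$ and $q=q_2$ if $l=m$. For small $\eps>0$ the vector $-q-\eps u$ is admissible. Write it as a sum of $m-1$ nearly equal admissible vectors that form a basis of $H_l$ together with $u$. With $u$ and $q$, these vectors form a positive circuit. Doing this for all $l$ gives $b=m(m-1)$ admissible \emph{children} of $u$.

Starting from one admissible vector, we obtain a $b$-ary tree. Put $\mu_i=\lfloor s/(2(2b)^i)\rfloor$, and cut the tree at the last depth $D$ with $\mu_D\ge1$. Take $\mu_i$ copies of each node of depth $i\ge1$. This makes at most $s/2$ entries; the others are copies of the root. We append these entries by decreasing depth.

An entry of depth $i<D$ has a grid whose first column consists of the occurrences of $q_1$ or $q_2$, and whose other sets are the copies of its children. Its weight is at least
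\[
\left(\frac k{2R}\,\mu_{i+1}^{m-1}\right)^m\ge w\,e^{-O(i+1)}.
\]
The lower bound $we^{-O(i+1)}$ also holds for the weight $1$ at depth $i=D$, because $n=e^{O(D+1)}$. There are at most $s2^{-i}$ entries of depth $i$, and $\sum_i(i+1)2^{-i}$ converges. So all weights multiply to at least $w^{n-2r}e^{-O(n)}=w^ne^{-O(n)}$, and Lemmas~\ref{l:insert} and~\ref{l:shallow} conclude.
\end{proof}

\section{Analysis of unlabeled types}\label{s:unlab}

A type with automorphism group $G\le S_n$ has $n!/|G|$ labelings. Taking $L$ large in~\eqref{e:main} compensates for all but the largest groups, so we first describe those.

The \emph{classes} of $G$ are the connected components of the hypergraph on $[n]$ formed by the supports of the $3$-cycles in $G$. These $3$-cycles generate the alternating group on each class. Call a class \emph{large} if it has at least $10\beta$ elements.

\begin{lemma}\label{l:group}
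If $10\beta\le n^{1/6}$ and $s$ points lie outside the large classes, then $|G|\le n^{n-s/3}$.
\end{lemma}

\begin{proof}
Color the set $\Omega$ of these $s$ points with $10\beta$ colors, injectively on each class. Let $G'\le G$ consist of the elements that fix the large classes pointwise and preserve the colors. Its index is at most $n^{n-s}(10\beta)^s$, and it contains no $3$-cycle.

We now follow Bochert (see~\cite[\S3.3]{DM}). Let $B\subseteq\Omega$ be a smallest set with trivial pointwise stabilizer in $G'$. If $|B|>s/2$, some $g\ne1$ in $G'$ fixes $\Omega\setminus B$ pointwise; let it move $a\in B$. Some $g'\ne1$ in $G'$ fixes $B\setminus\{a\}$ pointwise, and it must move $a$. The supports of $g$ and $g'$ meet exactly in $a$, so their commutator is a $3$-cycle, a contradiction. Hence $|G'|\le n^{|B|}\le n^{s/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unlab}]
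Let $Y$ be the number of unlabeled types. For $d$ large, the proof of Theorem~\ref{t:lab} and Corollary~\ref{c:roots} give
\[
Y\ge\frac{t(n)}{2\,n!}\qquad\text{and}\qquad Y\ge n^{(0.98m^2-1)n}\ge n^{0.73m^2n}.
\]
We split the types that are not $k$-neighborly according to the number $s$ in Lemma~\ref{l:group}.

At most $n^{29n/30}a_k(n)/n!$ of them have $s\ge n/10$. Apply~\eqref{e:main} with $L=\lfloor n^{59/60}\rfloor$. Then $Lk\beta^3\le n^{0.994}$, so $a_k(n)\le n^{-59n/60+o(n)}t(n)$. These types make up a proportion at most $n^{-n/60+o(n)}$.

Now let $s<n/10$. Label the vertices so that the large classes are consecutive intervals at the end of $[n]$; there are at most $2^n$ such layouts. Keep the first $s$ vertices and the first $\beta$ vertices of each large class, at most $n/5$ in all. The alternating groups of the large classes map every set of at most $\beta$ vertices into the kept set. So the layout and the restriction of the pattern to the kept set determine the type. By~\eqref{e:crude} and $r\le3m/2$, the number of these types is at most
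\[
2^n\,t(\lfloor n/5\rfloor)\le2^nn^{r^2n/5}\le2^nn^{0.45m^2n}\le(2/n)^n\,Y.
\]
The two proportions add up to less than $2^{-d}$ for $d$ large.
\end{proof}

\section{The rate for fixed $\beta$}\label{s:fixed}

In this section, implicit constants depend on $\beta$ only. We first show that a shallow pattern depends on few determinants.

\begin{lemma}\label{l:det}
Let $V,V'$ be spanning configurations and $h,h'$ linear forms such that $h(v_i)$ and $h'(v_i')$ have the same sign for all $i$. Assume that $K=\{i:h(v_i)<0\}$ is nonempty. If $\det V_S$ and $\det V'_S$ have the same sign for every $r$-set $S$ meeting $K$, then $\Pi(V)=\Pi(V')$.
\end{lemma}

\begin{proof}
For $a\in K$, let $V/a$ be the image of the other vectors in $\RR^r/\RR v_a$. The configurations $V/a$ and $V'/a$ are spanning and their maximal minors have the same signs, so they have the same pattern. By symmetry, it suffices to show that every positive circuit $C$ of $V$ belongs to $\Pi(V')$.

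If $C\cap K=\emptyset$, then $V_C\subseteq\ker h$ and hence $V'_C\subseteq\ker h'$. For any $a\in K$, these kernels map isomorphically onto the two quotients. So $C\in\Pi(V')$.

Otherwise let $a\in C\cap K$, and note that $C$ contains some $i$ with $h(v_i)>0$. The set $C\setminus\{a\}$ is a positive circuit of $V/a$, hence of $V'/a$. So the dependencies of $V'_C$ are the multiples of one $\lambda$ that is positive on $C\setminus\{a\}$. If $C\cap K=\{a\}$, applying $h'$ gives $\lambda_a>0$. If $C\cap K$ contains another element $b$, then likewise some multiple of $\lambda$ is positive on $C\setminus\{b\}$. Comparing at $i$ shows that it is a positive multiple, so again $\lambda_a>0$.
\end{proof}

\begin{proposition}\label{p:up}
For $1\le k\le n$, at most $(kn^{m-1})^{mn}e^{O(n)}/n!$ unlabeled types of $d$-polytopes with $n$ vertices have a $k$-shallow Gale transform.
\end{proposition}

\begin{proof}
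For each such type fix a Gale transform and a form $h\neq0$ that is negative on at most $k$ vectors. By (G1), $h$ is negative on at least one. Discard the zero vectors and keep one vector on each ray; say $s\le n$ vectors remain. After a generic change of basis and positive rescaling, they have the form $(x_i,\pm1)$ with $x_i\in\RR^m$, and their first coordinates are distinct.

For each of the $s!$ orderings of these vectors, we record:
\begin{itemize}[itemsep=0pt]
\item the multiplicities of the rays, the last coordinates and the signs of $h$, for which there are at most $2^n2^n3^n$ possibilities;
\item the signs of the determinants in Lemma~\ref{l:det} and of the differences of first coordinates. These are at most $kn^m+n^2\le2kn^m$ polynomials of degree at most $m$ in $ms$ variables.
\end{itemize}
A record determines the unlabeled type by Lemma~\ref{l:det}, and different orderings give different records. By Theorem~\ref{t:warren}, the number of types is at most
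\[
\sum_{s=r}^n\frac{12^n}{s!}\left(\frac{100kn^m}s\right)^{ms}\le e^{O(n)}\sum_{s=r}^n\left(k^mn^{m(m-1)-1}\right)^s,
\]
where we used $s!\ge(s/e)^s$ and $(n/s)^s\le e^n$. As $m\ge2$, the term $s=n$ is the largest, and $n!\le n^n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
An unlabeled type has at most $n!$ labelings. So Lemma~\ref{l:shallow} and Propositions~\ref{p:low} and~\ref{p:up} show that, up to factors $e^{O(n)}$, the number of types that are not $k$-neighborly is $(kn^{m-1})^{mn}$ in the labeled models and $(kn^{m-1})^{mn}/n!$ in the unlabeled ones. In the same way, Corollary~\ref{c:roots} and Proposition~\ref{p:up} with $k=n$ give the totals $n^{m^2n}$ and $n^{m^2n}/n!$. In every model, the ratio is therefore $(k/n)^{mn}$ up to a factor $e^{O(n)}$, uniformly in $k$. Since $n=d+\beta$ and $m=\beta-2$, this is the claim.
\end{proof}

\end{document}
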